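\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\cC}{\mathcal C}

\title{Uniqueness and ill-posedness of integrable (3+1)-dimensional
generalizations of the dispersionless Davey--Stewartson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pan-Collantes found a six-component (3+1)-dimensional system with a contact Lax
pair that generalizes the dispersionless Davey--Stewartson (dDS) system of
type~I. This paper gives a system that generalizes both dDS-I and dDS-II, and
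then treats all generalizations at once. Among Lax pairs of hydrodynamic type,
the contact one is shown to be the only nontrivial extension of the dDS Lax
pair, up to a change of the new variable. Hence six is the least possible number
of components. None of these generalizations has a real dispersion relation, for
any choice of time, and their noncharacteristic Cauchy problems are nonlinearly
unstable in every Gevrey class of index greater than one. The same holds for all
nondegenerate contact Lax systems. Finally, in any dimension, the Lax pair of a
hyperbolic dispersionless system is shown to be degenerate, at most
(2+1)-dimensional, or flat.
\end{abstract}

\section{Introduction}

Since physical spacetime has four dimensions, integrable systems with four
independent variables have long been sought. For many years the main examples
came from self-duality \cite{MW}. Sergyeyev \cite{S18} changed this picture by
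showing that Lax pairs made of contact vector fields produce infinitely many
(3+1)-dimensional dispersionless systems. These include generalizations of
several classical (2+1)-dimensional equations, as reviewed in \cite{S25}.

Pan-Collantes \cite{PC} applied this construction to the dispersionless
Davey--Stewartson (dDS) system, whose Lax pair was studied by Yi \cite{Yi}. He
obtained a six-component system that can be put in Cauchy--Kowalevski form and
whose real solutions include those of dDS-I. This is an existence result, and it
leaves three questions open. Does dDS-II have a generalization too? Are there
other generalizations, perhaps with fewer components? Can any of them serve as
an evolution equation for data that are not analytic?

In this paper we answer the three questions. Theorem~\ref{t1} gives a system
with two real forms, which generalize dDS-I and dDS-II. Theorem~\ref{t2}
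determines all extensions of the dDS Lax pair, without assuming that they are
contact, and shows that six components are necessary. Theorem~\ref{t3} shows
that all the nontrivial generalizations are ill posed, as are the other
nondegenerate systems with contact Lax pairs. Theorem~\ref{t4} shows that giving
up contact geometry does not lead to new hyperbolic examples.

Several ingredients come from earlier work. Calderbank and Kruglikov \cite{CK}
proved that dispersionless Lax pairs are characteristic. Kry\'nski and Mettler
\cite{KM} observed, for the equations of torsion-free $GL(2)$-structures, that
the characteristic variety is the tangential variety of a curve. Kummer and Sinn
\cite[Section~3]{KS} showed that hyperbolic hypersurfaces ruled by a real curve
of linear spaces are cones over plane curves. That result is the algebraic core
of the noncharacteristic case of our Proposition~\ref{alg}. We give a direct
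proof that also covers a characteristic time, which is the situation for dDS.
That nonreal frequencies cause nonlinear instability is due to M\'etivier
\cite{Me} in Sobolev spaces and to Morisse \cite{Mo} in Gevrey spaces. We prove
the version that we need, using norms of the kind introduced by Duchon and Robert
\cite{DR}.

Section~\ref{prelim} fixes the terminology, Section~\ref{main} presents the new
system and the theorems, and Sections~\ref{pf1}--\ref{pf3} contain the proofs.

\section{Preliminaries}\label{prelim}

By a dispersionless system we mean
\begin{equation}\label{sys}
\sum_{i=1}^n A_i(\bu)\,\bu_{x^i}=0,
\end{equation}
where $\bu$ has $N$ components and the $A_i$ are real analytic $N\times N$
matrices. A value of $\bu$ is called a \emph{state}. Every state is a constant
solution. The \emph{characteristic determinant} at a state is
$\cC(\xi)=\det\sum_i\xi_iA_i$. We only consider states at which the system is
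\emph{determined}, that is, $\cC\not\equiv0$. The Cauchy--Kowalevski theorem then
applies in every direction $\be$ with $\cC(\be)\ne0$.

Let $\be\neq0$ be a real covector, and regard $\be\cdot\mathbf x$ as time. The
system has \emph{real dispersion} in the direction $\be$ if, for each real $\xi$,
the polynomial $\lambda\mapsto\cC(\xi+\lambda\be)$ vanishes identically or has
only real roots. Otherwise the linearized system has plane waves with arbitrarily
large growth rates. The system is \emph{hyperbolic} if, for some $\be$, it has
real dispersion and $\cC(\be)\neq0$.

We say that \eqref{sys} is \emph{Gevrey unstable} at the state $\bu_0$ in the
direction $\be$ if there is a sequence of smooth solutions $\bu_j$ with the
following properties.
\begin{itemize}
\item They depend only on the time and on one real linear function $\theta$ of
the space variables. They are $2\pi$-periodic in $\theta$ and are defined on time
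intervals $[0,t_j]$ with $t_j\to0$.
\item Their initial values tend to $\bu_0$ in each of the Gevrey norms
$\sum_m e^{K|m|^{1/\varsigma}}|\hat\phi_m|$, with $K>0$ and $\varsigma>1$, and
hence in every Sobolev norm.
\item The $L^2$ distance from $\bu_j(t_j,\cdot)$ to $\bu_0$ is bounded away from
zero.
\end{itemize}

A \emph{Lax pair} consists of two vector fields $L,M$ in the variables
$(\mathbf x,p)$ such that $[L,M]\in\langle L,M\rangle$ on solutions. Their
coefficients depend on the solution and are holomorphic for $p$ in a disc.
Dropping the $\partial_p$ terms, we obtain two vectors, which are required to
span a plane $\Pi(p)$ that varies with $p$. We call the $\Pi(p)$ the \emph{Lax
planes}. All Lax pairs are assumed to be \emph{characteristic}, which means that
$\cC$ vanishes on the annihilators $\Pi(p)^\perp$. By \cite[Theorem~1]{CK}, this
is automatic for a determined system that is integrable by a dispersionless Lax
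pair in the sense of that paper.

The contact Lax pairs of \cite{S18} are
\begin{equation}\label{contact}
L=\partial_y-X_f,\quad M=\partial_t-X_g,\qquad
X_h=h_p\partial_x+(ph_z-h_x)\partial_p+(h-ph_p)\partial_z,
\end{equation}
where $f,g$ are functions of $(p,\bu)$. Their Lax planes are spanned by
\[
\check L=\partial_y-f_p\partial_x-(f-pf_p)\partial_z,\qquad
\check M=\partial_t-g_p\partial_x-(g-pg_p)\partial_z .
\]
By \cite[Proposition~1]{S18}, $[L,M]=0$ if and only if
\begin{equation}\label{zc}
\check Mf-\check Lg=0 .
\end{equation}
If \eqref{sys} is obtained by expanding \eqref{zc} in $p$, the characteristic
property is immediate. Indeed, \eqref{zc} is then a nontrivial combination of the
equations, and its symbol vanishes on $\Pi(p)^\perp$.

In the coordinates $(\xi_x,\xi_y,\xi_z,\xi_t)$, the space $\Pi(p)^\perp$ is
spanned by $\Gamma=(p,f,1,g)$ and $\Gamma_p$. In general, we say that Lax planes
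in four variables are of \emph{nondegenerate contact type} if
$\Pi(p)^\perp=\langle\Gamma,\Gamma_p\rangle$ for a holomorphic curve $\Gamma(p)$
that spans $\mathbb C^4$. For \eqref{contact}, this holds when $1,p,f,g$ are
linearly independent functions of $p$.

In terms of $v=\delta U/4$, the dDS system of \cite{PC} reads
\begin{equation}\label{dds}
v_t+2(vS_x)_x+2(vS_y)_y=0,\qquad
(S_t+S_x^2+S_y^2)_{xy}=2(v_{xx}+v_{yy}).
\end{equation}
Here $S,v,t$ are real. For dDS-I, $x$ and $y$ are real. For dDS-II, $x$ is
complex and $y=\bar x$. Put $k=S_x$, $u=S_y$, $l=S_t$. Locally, \eqref{dds} is
equivalent to the following system for $\bw=(k,u,l,v,\sigma)$, in which $\sigma$
is a mean field:
\begin{gather}
\begin{aligned}
k_y&=u_x, & v_t&=-2(kv)_x-2(uv)_y,\\
u_t&=\sigma_y-2ku_x+2v_x,\qquad & \sigma_x&=2v_y-2uu_x,
\end{aligned}\label{d1}\\
l_x=k_t,\qquad l_y=u_t.\label{d2}
\end{gather}
The reality conditions for dDS-II are $u=\bar k$, $v=\bar v$ and
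$l=\sigma+\bar\sigma$. Equations \eqref{d1} express the commutativity of
\begin{gather}
L^0=\partial_y-f^0_p\partial_x+f^0_x\partial_p,\qquad
M^0=\partial_t-g^0_p\partial_x+g^0_x\partial_p,\label{lax0}\\
f^0=u+\frac vp,\qquad g^0=p^2-2kp+\sigma-\frac{2uv}{p}-\frac{v^2}{p^2};\notag
\end{gather}
see \cite{Yi,PC}. The next definition formalizes the notion of generalization
used in \cite{PC}, with no contact assumption.

\begin{definition}\label{def}
A determined system \eqref{sys} in $x,y,z,t$ with a Lax pair is an
\emph{integrable generalization} of dDS-I or dDS-II if there are an analytic map
$\Phi$ and analytic functions $F(p,\bw)$, $G(p,\bw)$ with the following property.
They are defined for $\bw$ in a connected open set of real states with $v\ne0$,
and for $p$ in a disc not containing $0$. For every solution $\bw(x,y,t)$ of
\eqref{d1}--\eqref{d2} with values in that set, $\Phi(\bw)$ solves \eqref{sys}.
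Moreover, for a suitable choice of the spectral parameter, the Lax pair on
$\Phi(\bw)$ is
\begin{equation}\label{ext}
L=L^0-F\partial_z,\qquad M=M^0-G\partial_z .
\end{equation}
\end{definition}

\section{Integrable (3+1)-dimensional generalizations of the dDS-I and dDS-II
systems}\label{main}

Let $a,b,v,r,\rho,w,\omega,s$ be functions of $x,y,z,t$ with $vr\rho\ne0$, and
write
\[
X=\partial_x+a\partial_z,\quad Y=\partial_y+b\partial_z,\quad
T=\partial_t-s\partial_z,\quad \kappa=Xb-Ya .
\]
Consider the equations
\begin{subequations}\label{new}
\begin{align}
r_y+(br)_z&=0,\label{n1}\\
\rho_x+(a\rho)_z&=0,\label{n2}\\
Yw&=2r\kappa+rv_z+2vr_z,\label{n3}\\
X\omega&=-2\rho\kappa+\rho v_z+2v\rho_z,\label{n4}\\
Tb+Ys&=w\kappa-2rXv-vXr+3rva_z+2vw_z,\label{n5}\\
Ta+Xs&=-\omega\kappa-2\rho Yv-vY\rho+3\rho vb_z+2v\omega_z,\label{n6}\\
Tv&=X(wv)+Y(\omega v)-2v(s_z+wa_z+\omega b_z).\label{n7}
\end{align}
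\end{subequations}
If $a=0$ and $\rho=c$ is constant, they become the system of \cite{PC}, with
$b=-u$ and $\omega=q/v$. We close them instead by the relation
\begin{equation}\label{gauge}
r-\rho=2 .
\end{equation}
The resulting system has two real forms. In form~I all the variables are real. In
form~II,
\begin{equation}\label{real}
y=\bar x,\quad \bar z=-z,\quad \bar t=t,\quad b=-\bar a,\quad \rho=-\bar r,\quad
\omega=\bar w,\quad \bar s=-s,\quad \bar v=v .
\end{equation}

For a covector $\xi$ put
\[
\zeta=\xi_z,\quad\alpha=\xi_x+a\zeta,\quad\beta=\xi_y+b\zeta,\quad
\tau=\xi_t-s\zeta-w\alpha-\omega\beta,
\]
and define the sextic
\begin{equation}\label{R}
\begin{aligned}
R={}&\alpha^2\beta^2\tau^2-2v\zeta(3\alpha\beta-2v\zeta^2)(r\alpha^2+\rho\beta^2)\tau\\
&+v(4\alpha\beta-3v\zeta^2)(r\alpha^2-\rho\beta^2)^2
+4r\rho v^2\zeta^2(3\alpha\beta-2v\zeta^2)^2 .
\end{aligned}
\end{equation}

Our first result extends the main theorem of \cite{PC} to both dDS systems.

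\begin{theorem}\label{t1}
Equations \eqref{new} are the compatibility conditions of the contact Lax pair
\eqref{contact} with
\begin{equation}\label{fg}
f=-b+Q,\qquad g=rP^2+wP+s+\omega Q+\rho Q^2,\qquad P=p+a,\quad Q=v/P .
\end{equation}
The system \eqref{new}--\eqref{gauge} is determined, with characteristic
determinant $\pm2\zeta R$. Its forms I and II are integrable generalizations of
dDS-I and dDS-II, respectively. Conversely, each of its $z$-independent solutions
with $r=1$ gives a solution of \eqref{dds} through $w=-2S_x$, $\omega=-2S_y$.
\end{theorem}

The second result shows that there is no other way to extend the dDS Lax pair.

\begin{theorem}\label{t2}
For every integrable generalization of dDS-I or dDS-II there are complex
constants $\mu,\nu,c_0,c_1,c_2$ such that
\begin{equation}\label{rigid}
\begin{aligned}
F&=\mu(f^0-pf^0_p)+\nu(u-kf^0_p)+c_0f^0_p+c_1,\\
G&=\mu(g^0-pg^0_p)+\nu(l-kg^0_p)+c_0g^0_p+c_2 .
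\end{aligned}
\end{equation}
If $\mu=0$, the generalization is \emph{trivial}: replacing $z$ by
$\tilde z=z+\nu S-c_0x+c_1y+c_2t$ removes the $z$-derivatives from \eqref{ext}.
If $\mu\ne0$, replacing $z$ by $\tilde z/\mu$ turns \eqref{ext} into the contact
Lax pair of $f^0,g^0$.

In the latter case, at every state $\Phi(\bw)$, the Lax planes are of
nondegenerate contact type and $\cC$ is divisible by $R$, up to a linear change
of $\xi$. In particular, every nontrivial generalization has at least six
components. This bound is attained by the system of \cite{PC}.
\end{theorem}

The third result shows that the analyticity required by the Cauchy--Kowalevski
theorem cannot be relaxed to any Gevrey regularity.

\begin{theorem}\label{t3}
Let \eqref{sys} be a determined system in four variables whose Lax planes at the
state $\bu_0$ are of nondegenerate contact type. Then:
\begin{enumerate}
\item[(i)] there is no direction in which it has real dispersion at $\bu_0$;
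\item[(ii)] it is Gevrey unstable at $\bu_0$ in every direction $\be$ with
$\cC(\be)\neq0$.
\end{enumerate}
In particular, this holds for every nontrivial integrable generalization of
dDS-I or dDS-II at all the states $\Phi(\bw)$. Moreover:
\begin{enumerate}
\item[(iii)] both forms of \eqref{new}--\eqref{gauge}, and the system of
\cite{PC}, are also Gevrey unstable in the characteristic direction $dt$, at
every state with $vr\rho\ne0$.
\end{enumerate}
\end{theorem}

The last result concerns arbitrary Lax pairs.

\begin{theorem}\label{t4}
Let \eqref{sys} be a system in $n\ge4$ variables with a Lax pair. Consider a
smooth solution at each point of which the system is hyperbolic and the Lax
planes have no common nonzero vector. Then, near each point of a dense open set,
the Lax planes are tangent to a real foliation of one of two kinds:
\begin{enumerate}
\item[(i)] the leaves are three-dimensional, so that the other $n-3$ variables
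enter the Lax pair only as parameters;
\item[(ii)] the leaves are conformally flat Lorentzian four-manifolds, and on
each leaf the Lax pair spans the twistor distribution of Minkowski space.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{n2}, there is locally a function $z'$ with $Xz'=0$ and $z'_z=-\rho$.
In form~I, taking $z'$ as the new coordinate gives $a=0$ and $\rho=-1$, which is
the system of \cite{PC}. This change does not respect \eqref{real}, and that is
why dDS-II needs the symmetric relation \eqref{gauge}.
\end{remark}

\begin{remark}
The roots of $R$ are
\begin{equation}\label{roots}
\tau_\pm=v\zeta(3\alpha\beta-2v\zeta^2)\Big(\frac r{\beta^2}+\frac\rho{\alpha^2}\Big)
\pm\frac{2\Delta^3}{v}\Big(\frac r{\beta^2}-\frac\rho{\alpha^2}\Big),
\qquad \Delta^2=v(v\zeta^2-\alpha\beta).
\end{equation}
Take form~II with $r=1$ and $v<0$, which corresponds to defocusing dDS-II. Here
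$\beta=\bar\alpha$ and $\zeta$ is imaginary. The frequencies are real for
$\zeta=0$. However, in the cone $0<|\alpha|^2<|v||\zeta|^2$ we have
\[
|\operatorname{Im}\tau_\pm|=2|v|^{1/2}\big(|v||\zeta|^2-|\alpha|^2\big)^{3/2}\,
\frac{|\alpha^2+\bar\alpha^2|}{|\alpha|^4}.
\]
Thus the instability comes from the new dimension, and its rate is cubic in
$|\zeta|$ for fixed $\alpha$.
\end{remark}

\begin{remark}
If Definition~\ref{def} is extended to several new variables $z^j$, the proof of
\eqref{rigid} applies to each of them separately. After a change of these
variables, \eqref{ext} involves at most one $\partial_{z^j}$. So the dDS Lax pair
cannot be extended in this way beyond four dimensions. On the other hand,
Theorem~\ref{t2} says nothing about extensions in which $F$ and $G$ depend on
derivatives of $\bw$ or on further nonlocal fields. Theorem~\ref{t4} does not
have this restriction.
\end{remark}

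\begin{remark}
Theorem~\ref{t3} applies to both infinite families of \cite{S18}. It is enough
that $f,g$ be polynomials of different degrees, both at least two, or rational
functions each having a finite pole that the other does not have.
\end{remark}

\section{Proof of Theorem \ref{t1}}\label{pf1}

For the functions \eqref{fg}, the Lax planes are spanned by
\begin{align*}
\Lambda&=P\check L=PY+QX-2v\partial_z,\\
\Lambda'&=\check M-(\omega+2\rho Q)\check L
=T-(w+2rP)X-(\omega+2\rho Q)Y+(rP^2+\rho Q^2)\partial_z .
\end{align*}
For any derivative $D$ taken at fixed $p$, we have $P\,Df=Dv-P\,Db-Q\,Da$ and
\[
Dg-(\omega+2\rho Q)Df=(\omega+2\rho Q)Db+(w+2rP)Da+P^2Dr+P\,Dw+Ds+Q\,D\omega+Q^2D\rho .
\]
Therefore
\begin{equation}\label{expand}
\begin{aligned}
P(\check Mf-\check Lg)={}&\Lambda'v-P\Lambda'b-Q\Lambda'a
-(\omega+2\rho Q)\Lambda b-(w+2rP)\Lambda a\\
&-P^2\Lambda r-P\Lambda w-\Lambda s-Q\Lambda\omega-Q^2\Lambda\rho .
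\end{aligned}
\end{equation}
Since $PQ=v$, this is a combination of $P^3,Q^3,P^2,Q^2,P,Q,1$. Up to sign, the
seven coefficients are the equations \eqref{n1}--\eqref{n7}, in this order. This
proves the first assertion.

Next, a covector annihilates $\Pi(p)$ if and only if
\[
P\beta+Q\alpha=2v\zeta,\qquad \tau=2rP\alpha+2\rho Q\beta-(rP^2+\rho Q^2)\zeta .
\]
The first relation and $PQ=v$ give $P=(v\zeta\mp\Delta)/\beta$ and
$Q=(v\zeta\pm\Delta)/\alpha$. The second then gives \eqref{roots}. The identity
\[
v\zeta^2(3\alpha\beta-2v\zeta^2)^2-4(v\zeta^2-\alpha\beta)^3
=\alpha^2\beta^2(4\alpha\beta-3v\zeta^2)
\]
shows that $R=\alpha^2\beta^2(\tau-\tau_+)(\tau-\tau_-)$.

The symbol of \eqref{new} is a $7\times8$ matrix. Substitution shows that it
annihilates the vector
\[
\mathbf k=(\delta a,\delta b,\delta v,\delta r,\delta\rho,\delta w,\delta\omega,\delta s)
=(\alpha,\ \beta,\ 2v\zeta,\ -r\zeta,\ -\rho\zeta,\ 0,\ 0,\ s\zeta-\xi_t).
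\]
The entries of $\mathbf k$ have no common factor. Hence the vector of signed
maximal minors is $R_1\mathbf k$, where $R_1$ is a polynomial of degree six.

Consider the minor that omits the column of $\delta a$. In it, $\xi_t$ occurs
only in the $\delta b$ entry of \eqref{n5} and in the $\delta v$ entry of
\eqref{n7}. The complementary block is formed by \eqref{n1}--\eqref{n4} and
\eqref{n6} in the unknowns $\delta r,\delta\rho,\delta w,\delta\omega,\delta s$.
It is triangular, with diagonal $\beta,\alpha,\beta,\alpha,\alpha$. So $R_1$ is
quadratic in $\tau$, with leading coefficient $\pm\alpha^2\beta^2$.

By \eqref{expand}, the rows of the symbol are dependent on $\Pi(p)^\perp$. Thus
$R_1$ vanishes at $\tau_+$ and $\tau_-$, which are generically distinct, and so
$R_1=\pm R$. Adding the row $\delta r-\delta\rho$ that comes from \eqref{gauge},
we obtain the determinant $\pm(r-\rho)\zeta R=\pm2\zeta R$.

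Under \eqref{real}, conjugation exchanges $X$ and $Y$, fixes $T$ and $\kappa$,
and changes the sign of $\partial_z$. It therefore exchanges \eqref{n1} with
\eqref{n2}, \eqref{n3} with \eqref{n4}, and \eqref{n5} with \eqref{n6}, and it
fixes \eqref{n7} and \eqref{gauge}. So form~II is a real system of seven
equations for seven real unknowns.

Now define $\Phi$ by keeping $v$ and putting
\[
a=\frac k2,\quad b=-\frac u2,\quad r=1,\quad\rho=-1,\quad w=-2k,\quad
\omega=-2u,\quad s=\sigma-\frac l2 .
\]
This map respects both sets of reality conditions. For a solution of
\eqref{d1}--\eqref{d2} we have $\kappa=-u_x$, and \eqref{new} follows by
substitution. Furthermore,
\[
p\,dx+f\,dy+g\,dt=P\,dx+f^0(P)\,dy+g^0(P)\,dt-\tfrac12\,dS .
\]
The Hamiltonian vector fields span the kernel of the differential of this form.
Hence, with $P$ as spectral parameter, the Lax pair has the form \eqref{ext}. Its
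coefficients are \eqref{rigid} with $\mu=1$, $\nu=-\frac12$ and $c_0=c_1=c_2=0$.

Conversely, take a $z$-independent solution with $r=1$. Equations \eqref{n3} and
\eqref{n4} give $w_y=\omega_x=2\kappa$. So there is a real function $S$ with
$w=-2S_x$, $\omega=-2S_y$ and $\kappa=-S_{xy}$. Then \eqref{n7} is the first
equation in \eqref{dds}. Eliminating $s$ from \eqref{n5} and \eqref{n6} gives
\[
\kappa_t=(w\kappa)_x+(\omega\kappa)_y-2(v_{xx}+v_{yy}),
\]
which is the second one. \qed

\section{Proof of Theorem \ref{t2}}\label{pf2}

In this section we write $f,g$ for $f^0,g^0$, and $d$ is the differential with
respect to $\bw$ at fixed $p$. The $\partial_z$ component of $[L,M]=0$ is
$L^0G=M^0F$, that is,
\begin{equation}\label{star}
dG(\bw_y-f_p\bw_x)+G_p\,df(\bw_x)=dF(\bw_t-g_p\bw_x)+F_p\,dg(\bw_x).
\end{equation}
Besides the constants, three solutions $(F,G)$ are known:
\begin{equation}\label{three}
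(f_p,\ g_p),\qquad (f-pf_p,\ g-pg_p),\qquad (u-kf_p,\ l-kg_p).
\end{equation}
The first comes from $[L^0,M^0]x=0$, the second from the contact Lax pair, and
the third from $[L^0,M^0]S=0$.

We first check that \eqref{star} holds for all 1-jets that satisfy
\eqref{d1}--\eqref{d2}. Put $s=\sigma-l/2$ and use \eqref{d2} to eliminate $l$
from \eqref{d1}. This gives a system for $(k,u,v,s)$ that is real for both dDS-I
and dDS-II. It is determined, since its characteristic determinant is
proportional to
\[
\xi_x\xi_y(\xi_t+2k\xi_x+2u\xi_y)^2+4v(\xi_x^2+\xi_y^2)^2 .
\]
By the Cauchy--Kowalevski theorem, each of its real 1-jets is the jet of a
solution. Then \eqref{d2} determines $l$ up to an arbitrary function of $t$. So
\eqref{star} holds for all real 1-jets satisfying \eqref{d1}--\eqref{d2}, and by
linearity for the complex ones. By analyticity, we may assume below that
$p^4+v^2\neq0$.

\emph{Step 1.} Consider the $6\times5$ symbol of \eqref{d1}--\eqref{d2} at
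$\xi=p\,(1,f_p,g_p)$. Here
\[
\xi_x=p,\qquad \xi_y=-v/p,\qquad \xi_t+2k\xi_x+2u\xi_y=2(p^2+v^2/p^2).
\]
The equations $k_y=u_x$ and \eqref{d2} force $(\delta k,\delta u,\delta l)=h\xi$
for a scalar $h$. The equation for $\sigma_x$ determines $\delta\sigma$. The two
remaining equations both reduce to $(p^2+v^2/p^2)(\delta v+vh)=0$. So the kernel
is spanned by the vector $\bh$ corresponding to $h=1$, and
$df(\bh)=-2v/p\neq0$.

Substituting $\bw_x=\bh$, $\bw_y=f_p\bh$, $\bw_t=g_p\bh$ in \eqref{star} gives
$G_p\,df(\bh)=F_p\,dg(\bh)$. The same relation holds for $(f_p,g_p)$ in place of
$(F,G)$. Since $f_{pp}\ne0$, we conclude that
\begin{equation}\label{lam}
F_p=\lambda f_{pp},\qquad G_p=\lambda g_{pp}
\end{equation}
for a function $\lambda(p,\bw)$.

\emph{Step 2.} Put $\phi=dF-\lambda\,df_p$ and $\psi=dG-\lambda\,dg_p$. Subtract
from \eqref{star} the same identity for $(f_p,g_p)$, multiplied by $\lambda$. It
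follows that the linear form
\[
\psi(\bw_y-f_p\bw_x)-\phi(\bw_t-g_p\bw_x)
\]
vanishes on all 1-jets satisfying \eqref{d1}--\eqref{d2}. So it is a linear
combination of these six equations. It also vanishes on $\xi\otimes\bh'$ for
every vector $\bh'$. Hence the coefficients of the combination lie in the left
kernel of the symbol at $\xi$. By Step~1 the symbol has rank four, so this left
kernel has dimension two.

Thus the possible pairs $(\phi,\psi)$ form a space of dimension at most two. The
last two solutions in \eqref{three} provide the independent pairs $(df,dg)$ and
$(du-f_p\,dk,\ dl-g_p\,dk)$. Consequently
\begin{equation}\label{dFG}
\begin{aligned}
dF&=\lambda\,df_p+\mu\,df+\nu(du-f_p\,dk),\\
dG&=\lambda\,dg_p+\mu\,dg+\nu(dl-g_p\,dk),
\end{aligned}
\end{equation}
where $\mu=G_\sigma$ and $\nu=G_l$.

\emph{Step 3.} By \eqref{dFG}, $F$ does not depend on $\sigma$ or $l$. Since
$F_p=\lambda f_{pp}$, $F_k=-\nu f_p$ and $F_u=\mu+\nu$, neither do
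$\lambda,\mu,\nu$. Then \eqref{lam} and \eqref{dFG} show that $G_p,G_k,G_u,G_v$
do not depend on $\sigma$ or $l$ either. By the equality of mixed derivatives,
$\mu=G_\sigma$ and $\nu=G_l$ are constants.

Subtracting the corresponding multiples of the last two solutions in
\eqref{three}, we may assume $\mu=\nu=0$, with a new $\lambda$. Let $\mathbf d$
be the differential in $(p,\bw)$. Now $\mathbf dF=\lambda\,\mathbf df_p$ and
$\mathbf dG=\lambda\,\mathbf dg_p$, so
\[
\mathbf d\lambda\wedge\mathbf df_p=\mathbf d\lambda\wedge\mathbf dg_p=0 .
\]
The forms $\mathbf df_p$ and $\mathbf dg_p$ are independent, because $f_{pp}\ne0$
and only $g_p$ depends on $k$. Hence $\lambda$ is a constant, and \eqref{rigid}
follows.

\emph{Step 4.} From \eqref{rigid} we obtain $L\tilde z=-\mu(f-pf_p)$ and
$M\tilde z=-\mu(g-pg_p)$. This gives the two normal forms.

Let $\mu\ne0$. On a constant solution $S$ is linear, so $z\mapsto\tilde z/\mu$ is
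a linear change of variables. After it, the Lax planes are those of \eqref{fg}
with $a=0$, $b=-u$, $r=1$, $\rho=-1$, $w=-2k$, $\omega=-2u$ and $s=\sigma$. They
are of nondegenerate contact type, since $1,p,f,g$ are independent.

By analytic continuation, $\cC$ vanishes on $\Pi(p)^\perp$ for all $p\neq0$, and
so it vanishes at both roots \eqref{roots}. The coefficients of $R$ as a
polynomial in $\tau$ have no common factor, because neither $\alpha$ nor $\beta$
divides $R$. By Gauss's lemma, $R$ divides $\cC$. Therefore $N=\deg\cC\ge6$. The
system of \cite{PC} with $c=-1$ has $N=6$ and $\mu=1$. \qed

\section{Proofs of Theorems \ref{t3} and \ref{t4}}\label{pf3}

Both theorems rest on the following description of real dispersion relations. We
write $V=\mathbb R^n$ for the tangent space.

\begin{proposition}\label{alg}
Let $\cC\not\equiv0$ be a real homogeneous polynomial on $V^*$ with real
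dispersion in the direction $\be$. Suppose that $\cC$ vanishes on $\Pi(p)^\perp$
for a nonconstant holomorphic family of planes $\Pi(p)\subset V_{\mathbb C}$, not
all annihilated by $\be$. Then one of the following holds:
\begin{enumerate}
\item[(a)] the planes have a common nonzero vector;
\item[(b)] they span the complexification of a real three-dimensional subspace;
\item[(c)] they belong to one of the two families of complex null planes of a
Lorentzian metric on a real four-dimensional subspace;
\item[(d)] $\cC(\be)=0$, and there is a real plane $D\subset\ker\be$ such that
$D_{\mathbb C}$ meets every $\Pi(p)$ nontrivially.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (a) fails. On a smaller disc, write
$\Pi(p)=\langle\ell(p),m(p)\rangle$ with $\be(\ell)=0$ and $\be(m)=1$. The
direction of $\ell$ is not constant. Choose a real complement $H$ of $\be$ in
$V^*$, and identify it with the dual of $\ker\be$. For $\xi\in H_{\mathbb C}$,
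the covector $\xi+\lambda\be$ annihilates $\Pi(p)$ exactly when $\xi(\ell)=0$ and
$\lambda=-\xi(m)$.

Write $\cC(\xi+\lambda\be)=\cC_0(\xi)\cC_1(\xi,\lambda)$, where $\cC_0$ is the
greatest common divisor of the coefficients of the powers of $\lambda$. The
polynomial $\cC_0$ vanishes on only finitely many hyperplanes, so $\cC_1$
vanishes on every $\Pi(p)^\perp$. The set
\[
\Sigma=\{\xi\in H_{\mathbb C}:\ \cC_1(\xi,\cdot)\equiv0\}
\]
has codimension at least two, and it is empty if $\cC(\be)\ne0$. For real
$\xi\notin\Sigma$, all the roots of $\cC_1(\xi,\cdot)$ are real, by the hypothesis
and Hurwitz's theorem.

For $p$ in a dense open set, $\operatorname{Re}\ell$ and $\operatorname{Im}\ell$
span a real plane $D(p)$. Let $K(p)\subset H$ be its annihilator, which has
codimension two. Suppose that $K(p)\subset\Sigma$ for all $p$ in some open set.
Then $K(p)_{\mathbb C}$ is one of the finitely many components of $\Sigma$. So
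$D(p)$ is locally constant there, and (d) follows by analytic continuation.

Otherwise $K(p)\not\subset\Sigma$ for a dense set of $p$. For such $p$, the
number $\xi(m)$ is real on a dense subset of $K(p)$, and hence on all of $K(p)$.
This means that $\operatorname{Im}m\in D(p)$. Thus $\varpi=\ell\wedge m$
satisfies $\varpi(p)\wedge\overline{\varpi(p)}=0$ identically. The expression
$\varpi(p)\wedge\overline{\varpi(p')}$ is holomorphic in $p$ and antiholomorphic
in $p'$, and it vanishes on the diagonal. It therefore vanishes everywhere:
\begin{equation}\label{meet}
\Pi(p)\cap\overline{\Pi(p')}\neq0\qquad\text{for all }p,p'.
\end{equation}

If any two of the planes meet, then they span a three-dimensional space $U$,
because they have no common vector. A plane $\overline{\Pi(p')}$ not contained in
$U$ would meet $U$ in a line, and by \eqref{meet} this line would lie in all the
$\Pi(p)$. So $\bar U=U$, which is (b).

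If two of the planes are transversal, they span a four-dimensional space $U$. By
\eqref{meet}, $U$ contains all the $\overline{\Pi(p')}$. Hence $\bar U$ contains
all the $\Pi(p')$, and $\bar U=U$. Let $E\subset\Lambda^2U$ be the span of the
$\varpi(p)$. The wedge product is a nondegenerate quadratic form on the
six-dimensional space $\Lambda^2U$. Since $E\perp\bar E$, we have $\dim E\le3$.

The form is not zero on $E$, and it vanishes on the nonconstant analytic curve
$[\varpi(p)]$, which spans $E$. So $\dim E=3$, this curve lies on a smooth conic,
and $\Lambda^2U=E\oplus\bar E$. By the Klein correspondence, the conics in $E$ and
in $E^\perp=\bar E$ are the two rulings of a smooth quadric in $\mathbb P(U)$.
Conjugation preserves the quadric and exchanges its rulings. This happens only in
Lorentzian signature, so (c) holds.
\end{proof}

\begin{remark}
Case (d) does occur. An example is the symbol $\xi_t\xi_x+\xi_y\xi_z$ of the
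second heavenly equation at the zero solution, with $\be=dt$ and
$\Pi(p)=\langle\partial_y-p\partial_x,\ \partial_t+p\partial_z\rangle$.
\end{remark}

The passage to the nonlinear problem uses the next statement (cf.\
\cite{Me,Mo}).

\begin{proposition}\label{inst}
Let $B(\bu)$ be a real analytic matrix such that $B(\bu_0)$ has a nonreal
eigenvalue. Then $\bu_t=B(\bu)\bu_\theta$ is Gevrey unstable at $\bu_0$ in the
direction $dt$.
\end{proposition}

\begin{proof}
We may take $\bu_0=0$. Put $B_0=B(0)$. Fix $0<\gamma<\gamma_1$, both smaller than
$|\operatorname{Im}\lambda|$ for every nonreal eigenvalue $\lambda$ of $B_0$.
Consider real functions $W=\sum_mW_m(t)e^{im\theta}$, with coefficients continuous
on $t\le0$, and the norm
\[
\|W\|=\sum_m\sup_{t\le0}e^{\gamma|m||t|}|W_m(t)| .
\]
This is a Banach algebra norm. We look for a solution
$U=U_0(t)+\partial_\theta^{-1}W$, where $W$ has zero mean. With
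$Z=(B(U)-B_0)W$, the equation becomes
\begin{equation}\label{modes}
U_0'=Z_0,\qquad W_m'=imB_0W_m+imZ_m\quad(m\neq0).
\end{equation}

Let $\pi_m^+$ be the spectral projection of $imB_0$ for the eigenvalues with
positive real part, and let $\pi_m^-=1-\pi_m^+$. Then
\[
|e^{imB_0t}\pi^+_m|\le Ce^{\gamma_1|m|t}\quad(t\le0),\qquad
|e^{imB_0t}\pi^-_m|\le Ce^{\gamma|m|t/2}\quad(t\ge0).
\]
Define $(\mathcal GZ)_0=0$ and, for $m\neq0$,
\[
(\mathcal GZ)_m(t)=im\int_{-\infty}^te^{imB_0(t-t')}\pi_m^-Z_m(t')\,dt'
-im\int_t^0e^{imB_0(t-t')}\pi_m^+Z_m(t')\,dt' .
\]
This operator preserves reality. Each integration gains a factor $1/|m|$, so
\[
\|\mathcal GZ\|\le C\Big(\frac2\gamma+\frac1{\gamma_1-\gamma}\Big)\|Z\| .
\]
Moreover, since $W_0=0$, we have
$|Z_0(t)|\le e^{2\gamma t}\|B(U)-B_0\|\,\|W\|$.

Choose an eigenvector $\bh$ of $B_0$ with eigenvalue $\lambda$, where
$\operatorname{Im}\lambda<0$. The function
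$W^*=\operatorname{Re}\big(\bh e^{i(\theta+\lambda t)}\big)$ has finite norm and
solves the linearized equation. Since $Z$ is at least quadratic, the map
\[
(U_0,W)\longmapsto\Big(\int_{-\infty}^tZ_0,\ \ \varepsilon W^*+\mathcal GZ\Big)
\]
is a contraction on a ball of radius $O(\varepsilon)$ for small $\varepsilon$.
Its fixed point solves \eqref{modes} and has $W=\varepsilon W^*+O(\varepsilon^2)$.

So, for small $\varepsilon$, we obtain a solution $U$ that is smooth for $t<0$
and is not constant at $t=-1$. Its Fourier coefficients satisfy
$|U_m(t)|\le Ce^{\gamma|m|t}$ for $m\ne0$, and $|U_0(t)|\le Ce^{2\gamma t}$.

Finally, put $t_j=1/\log j$ and
$\bu_j(t,\theta)=U\big(j(t-t_j)-1,\ j\theta\big)$. These are solutions, and the
$L^2$ norm of $\bu_j(t_j,\cdot)$ is a positive number independent of $j$. The
Gevrey norm of $\bu_j(0,\cdot)$ is at most
\[
Ce^{-2\gamma j/\log j}
+C\sum_{m\ne0}\exp\big(|m|(Kj^{1/\varsigma}-\gamma j/\log j)\big),
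\]
which tends to zero for every $K>0$ and $\varsigma>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Suppose that the dispersion is real in some direction $\be$. If $\be$
annihilates all the Lax planes, or if one of the cases (a), (b), (d) holds, then
some fixed plane $\langle d_1,d_2\rangle$ meets every $\Pi(p)$ nontrivially. Since
$\Pi(p)^\perp=\langle\Gamma,\Gamma_p\rangle$, the Wronskian of $\Gamma(d_1)$ and
$\Gamma(d_2)$ vanishes. These two functions are then linearly dependent, which is
impossible because $\Gamma$ spans $\mathbb C^4$.

In case (c) we have $\varpi_p\wedge\varpi_p\not\equiv0$, because a smooth conic
does not contain its tangent lines. This condition is unchanged by rescaling
$\varpi$ and by passing to annihilators. But
$(\Gamma\wedge\Gamma_p)_p=\Gamma\wedge\Gamma_{pp}$ is decomposable, so (c) is
impossible too. This contradicts Proposition~\ref{alg}.

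(ii) By (i), $\cC(\xi+\lambda\be)$ has a nonreal root for some real $\xi$. Since
$\cC(\be)\ne0$, the solutions that depend only on $\be\cdot\mathbf x$ and
$\theta=\xi\cdot\mathbf x$ obey a system as in Proposition~\ref{inst}. That
proposition gives the claim. The statement about generalizations of dDS follows
from Theorem~\ref{t2}.

(iii) By (i), there is a real spatial covector $\xi$ for which
$\cC(\xi+\lambda\,dt)$ is not identically zero and has a nonreal root. This
persists under small changes of $\xi$, so we may assume $\alpha\beta\zeta\neq0$ at
$\bu_0$.

Consider fields that depend only on $t$ and $\theta=\xi_xx+\xi_yy+\xi_zz$. Then
$X=\alpha\partial_\theta$, $Y=\beta\partial_\theta$ and
$\partial_z=\zeta\partial_\theta$, where $\zeta$ is constant, while $\alpha$ and
$\beta$ may replace $a$ and $b$ as unknowns. Equations \eqref{n1}--\eqref{n4}
integrate to
\begin{gather*}
r\beta=K,\qquad \rho\alpha=\tilde K,\\
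w=w_0+\frac K\zeta\Big(\frac{v\zeta^2}{\beta^2}-\frac{2\alpha}\beta\Big),\qquad
\omega=\omega_0+\frac{\tilde K}\zeta\Big(\frac{v\zeta^2}{\alpha^2}-\frac{2\beta}\alpha\Big).
\end{gather*}
We give $K,\tilde K,w_0,\omega_0$ the constant values that they have at $\bu_0$.
Multiplying \eqref{n5} by $\zeta r/\beta$ and \eqref{n6} by $\zeta\rho/\alpha$, we
obtain
\begin{equation}\label{cons}
r_t=(\zeta rs+J)_\theta,\qquad \rho_t=(\zeta\rho s+\tilde J)_\theta,
\end{equation}
where
\[
J=Kw_0\frac\alpha\beta-\frac{K^2(\alpha\beta-v\zeta^2)^2}{\zeta\beta^4},\qquad
\tilde J=\tilde K\omega_0\frac\beta\alpha
-\frac{\tilde K^2(\alpha\beta-v\zeta^2)^2}{\zeta\alpha^4}.
\]

If $r-\rho=2$, the difference of the equations \eqref{cons} says that
$2\zeta s+J-\tilde J$ does not depend on $\theta$. If $a=0$ and $\rho=c$, the
second equation says the same of $\zeta cs+\tilde J$. In each case we set this
quantity equal to its value at $\bu_0$. All the fields are now analytic functions
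of $(r,v)$. What remains is the first equation in \eqref{cons} together with
\eqref{n7}. They form a $2\times2$ system
\[
(r,v)_t=B(r,v)\,(r,v)_\theta .
\]
In form~II, this is a real system for $(\operatorname{Im}r,v)$.

The nonreal root $\lambda$ gives a solution $\bh e^{i(\theta+\lambda t)}$ of the
full linearized system. It has zero mean in $\theta$, so it satisfies the
linearizations of the relations obtained above by integration. It is thus
determined by its $(r,v)$ components, and $\lambda$ is an eigenvalue of $B$ at
$\bu_0$. Proposition~\ref{inst} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
At each point there is a direction $\be$ with real dispersion and
$\cC(\be)\ne0$. This $\be$ annihilates no Lax plane, and cases (a) and (d) of
Proposition~\ref{alg} are excluded. So (b) or (c) holds. On a dense open set, the
span $U$ of the Lax planes has locally constant dimension. There it is the
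complexification of a smooth real distribution.

Let $\vartheta$ be a real one-form that annihilates $U$. Its pullback to the
$(\mathbf x,p)$-space vanishes on $L$, $M$ and $[L,M]$. Hence $d\vartheta$
vanishes on the span $E$ of the bivectors $\varpi(p)$. Being real, it also
vanishes on $\bar E$. In case (b) we have $E=\Lambda^2U$, since the planes have no
common vector. In case (c) we have $E\oplus\bar E=\Lambda^2U$. In both cases $U$
is integrable, by the Frobenius theorem. Case (b) gives (i).

In case (c), each leaf carries a smooth Lorentzian conformal structure, and the
$\Pi(p)$ are among its null planes. Wherever $p\mapsto\Pi(p)$ is an immersion, $p$
is a fibre coordinate on the bundle of these planes. Let $\check L,\check M$ be
the projections of $L,M$ to the leaf, and let $H_1,H_2$ be their horizontal lifts
for a metric in the conformal class. The lifts span the twistor distribution and
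satisfy
\[
[H_1,H_2]\equiv\Psi\,\partial_p \pmod{H_1,H_2},
\]
where $\Psi$ is one half of the Weyl tensor evaluated on $\Pi(p)$; see
\cite{Pe,MW}.

Write $L=H_1+h_1\partial_p$ and $M=H_2+h_2\partial_p$. Modulo $\Pi(p)$, the
projection of $[L,M]$ is $h_1\check M_p-h_2\check L_p$. The vectors $\check L_p$
and $\check M_p$ are independent modulo $\Pi(p)$, because
$\varpi_p\wedge\varpi_p\neq0$. So $h_1=h_2=0$, as in the uniqueness of normal
lifts in \cite{CK}. It follows that $\Psi=0$ on an open set of null planes, and
hence that one half of the Weyl tensor vanishes.

In Lorentzian signature the two halves are complex conjugate. The leaf is
therefore conformally flat, and $L,M$ span its twistor distribution. This is
(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{MW} L.~J.~Mason and N.~M.~J.~Woodhouse, \emph{Integrability,
Self-Duality, and Twistor Theory}, Oxford University Press, 1996.

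\bibitem{S18} A.~Sergyeyev, New integrable (3+1)-dimensional systems and contact
geometry, \emph{Lett. Math. Phys.} 108 (2018), 359--376.

\bibitem{S25} A.~Sergyeyev, Multidimensional integrable systems from contact
geometry, \emph{Bol. Soc. Mat. Mex.} 31 (2025), art.~26.

\bibitem{PC} A.~J.~Pan-Collantes, Integrable (3+1)-dimensional generalization for
the dispersionless Davey--Stewartson system, \emph{Qual. Theory Dyn. Syst.} 23
(2024), art.~151; arXiv:2310.15535.

\bibitem{Yi} G.~Yi, On the dispersionless Davey--Stewartson hierarchy:
Zakharov--Shabat equations, twistor structure and Lax--Sato formalism,
arXiv:1812.10220.

\bibitem{CK} D.~M.~J.~Calderbank and B.~Kruglikov, Integrability via geometry:
dispersionless differential equations in three and four dimensions,
\emph{Comm. Math. Phys.} 382 (2021), 1811--1841.

\bibitem{KM} W.~Kry\'nski and T.~Mettler, $GL(2)$-structures in dimension four,
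$H$-flatness and integrability, \emph{Comm. Anal. Geom.} 27 (2019), 1851--1868.

\bibitem{KS} M.~Kummer and R.~Sinn, Hyperbolic secant varieties of $M$-curves,
arXiv:2002.00486.

\bibitem{Me} G.~M\'etivier, Remarks on the well-posedness of the nonlinear Cauchy
problem, \emph{Contemp. Math.} 368 (2005), 337--356; arXiv:math/0611441.

\bibitem{Mo} B.~Morisse, On hyperbolicity and Gevrey well-posedness. Part one:
the elliptic case, arXiv:1611.07225.

\bibitem{DR} J.~Duchon and R.~Robert, Global vortex sheet solutions of Euler
equations in the plane, \emph{J. Differential Equations} 73 (1988), 215--224.

\bibitem{Pe} R.~Penrose, Nonlinear gravitons and curved twistor theory,
\emph{Gen. Relativ. Gravit.} 7 (1976), 31--52.

\end{thebibliography}
\end{document}
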